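# Three nodes suffice: identifiability of max-linear models under unknown measurement error

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gissibl, Klüppelberg and Lauritzen proved that a recursive max-linear model is identifiable when all its nodes are observed exactly. We prove that it remains identifiable when every node is observed with an independent error of unknown law, provided each connected component has at least three nodes. The errors may be two-sided, differently distributed and heavier-tailed than the signal, and their laws are identified too. The theorem holds for all max-linear factor models, so it allows any finite number of hidden nodes. The threshold three is sharp: with two nodes, even the causal direction can be unidentifiable.

## 1. Introduction

### 1.1 Previous results

A *recursive max-linear model* on a directed acyclic graph (DAG) is defined by

$$\xi_i=\bigvee_{k\in \mathrm{pa}(i)}c_{ki}\xi_k\vee\zeta_i .$$

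The weights $c_{ki}$ are positive. The innovations $\zeta_i$ are independent and atom-free, with support $(0,\infty)$. The solution is $\xi_i=\bigvee_k b_{ki}\zeta_k$. Here $b_{ki}$ is the largest product of weights along a path from $k$ to $i$, with $b_{ii}=1$, and $b_{ki}=0$ if there is no path.

Gissibl, Klüppelberg and Lauritzen [1, Theorem 3.1] proved that the law of $\xi$ determines the matrix $(b_{ij})$, the innovation laws, and the class of all DAGs and weights generating $\xi$. Their proof rests on the identity [1, Lemma 3.4]

$$b_{ij}=\operatorname{ess\,inf}\,\xi_j/\xi_i. \tag{1}$$

Two-sided measurement errors destroy this identity. The closest later results that I know of are the following.

* Buck and Klüppelberg [2] identify $(b_{ij})$ under i.i.d. multiplicative noise that is bounded below by 1 and propagates through the network. Such noise preserves (1).
* Tran, Buck and Klüppelberg [3] pose the *Extremal River Problem*: recover a root-directed tree from observations with independent errors in each coordinate. On the logarithmic scale, they prove consistent recovery for i.i.d. Gumbel innovations and i.i.d. symmetric light-tailed noise.
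* Adams, Ferry and Yoshida [4] estimate the coefficients for a known DAG and log-normal errors.
* For hidden nodes without measurement error, Asenova and Segers [5] give an identifiability criterion for heavy-tailed models on trees of transitive tournaments. Krali, Davison and Klüppelberg [6] characterize when the observed subvector is again a recursive max-linear model.

General results on deconvolution with unknown noise do not cover the problem. Kotlarski's lemma [7] concerns repeated measurements of one variable. The theorem of Gassiat, Le Corff and Lehéricy [8] requires the signal to have an entire Laplace transform, which already excludes Gumbel innovations.

### 1.2 New results

We work on the logarithmic scale. A *max-linear (ML) vector* is a random vector

$$X_i=\max_k\,(a_{ik}+Z_k),\qquad i=1,\dots,d,$$

with finitely many independent *factors* $Z_k$. Their distribution functions $G_k$ are continuous and strictly increasing on $\mathbb R$, which is the assumption of [1]. The coefficients lie in $[-\infty,\infty)$, and each row and column has a finite entry. The logarithm of any subvector of a recursive model is an ML vector.

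Factor $k$ *loads on* $i$ if $a_{ik}>-\infty$. The *dependence graph* joins $i\ne j$ if some factor loads on both. The representation is *reduced* if no column is obtained from another by adding a constant. Merging factors always gives a reduced representation.

We observe

$$Y=X+\varepsilon,\qquad X,\varepsilon_1,\dots,\varepsilon_d\ \text{independent}.$$

We need only **one** of the following two conditions.

* **(C1)** The characteristic function of each $\varepsilon_i$ is nonzero on a dense set. Nothing more is required of the factors.
* **(C2)** $\mathbb E e^{\gamma Z_k}<\infty$ for some $\gamma>0$ and all $k$. The error laws are completely arbitrary.

On the original scale, (C2) asks for a finite moment of some positive order. It therefore covers all regularly varying innovations with positive tail index.

Throughout, a prime refers to a second model and never denotes a derivative.

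**Theorem 1.** *Let $X,X'$ be ML vectors, possibly with different numbers of factors, such that $X+\varepsilon\overset d=X'+\varepsilon'$. Assume that both models satisfy (C1), or that both satisfy (C2). Then their dependence graphs coincide.*

*Suppose that each connected component either has at least three vertices or contains a vertex $i$ with $\varepsilon_i\overset d=\varepsilon_i'$. Then there is $c\in\mathbb R^d$ such that*

$$X'\overset d=X+c,\qquad \varepsilon'\overset d=\varepsilon-c .$$

*If both representations are reduced, they have the same number of factors. After relabelling the factors, there are real numbers $t_k$ with*

$$a'_{ik}=a_{ik}+c_i-t_k,\qquad Z_k'\overset d=Z_k+t_k .$$

The shifts are unavoidable. Any location normalization of the errors, such as lower median zero, forces $c=0$.

**Corollary 2.** *Let $\xi$ follow a recursive max-linear model on an unknown DAG. Suppose we observe $\xi_ie^{\varepsilon_i}$ for $i$ in a set $O$ of nodes. Work in the class (C1) or in the class (C2). Join two nodes of $O$ if they have a common ancestor, counting a node as its own ancestor. Assume that each component of this graph has at least three nodes or contains a node with known error law.*

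*(a) The observed law determines the ancestral relation on $O$. Up to rescalings $\xi_i\mapsto\lambda_i\xi_i$, it also determines the law of $\xi_O$, the error laws and $(b_{ij})_{i,j\in O}$.*

*(b) Among models without hidden nodes, it determines the class of all DAGs generating $\xi$. Up to the same rescalings, it also determines the innovation laws and the class of all possible edge weights.*

*If the errors are normalized, all $\lambda_i$ equal 1.*

Without hidden nodes, the components in Corollary 2 are the connected components of the DAG. Theorem 3.1 of [1] is the case in which, in addition, all errors are known to be zero. The corollary also settles identifiability in the Extremal River Problem, under (C1) or (C2), for every tree with at least three nodes. It does not address rates of estimation, or the different noise mechanism of [2].

**Theorem 3 (sharpness).**

*(a) There are recursive models on $1\to2$ and on $2\to1$, with measurement errors, that satisfy both (C1) and (C2) and have the same observed law.*

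*(b) Theorem 1 fails if neither (C1) nor (C2) is assumed.*

**Outline of the proof.** The event that $X_2-X_3$ equals its largest atom is unobservable. Nevertheless, the observed law allows us to condition on it (Section 4). This shows that two candidate error laws at a third vertex differ only by differential–difference operators (Section 3). A rigidity theorem then shows that they differ only by a translation (Sections 5 and 6).

The atoms of $X_i-X_j$ were exploited in [1]. Cancelling unknown characteristic functions to reach Cauchy's equation is Kotlarski's device [7]. Lemma 5 uses the exponent measure of Balkema and Resnick [9].

## 2. Preliminaries

Write $\nu_i$ for the law of $\varepsilon_i$. Write $\psi_i,\varphi,\varphi_i$ for the characteristic functions of $\varepsilon_i,X,X_i$. For a finite measure or compactly supported Schwartz distribution $P$, put $\hat P(s)=\langle P,e^{\mathrm isx}\rangle$.

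To *translate* $X_i$ means to replace $(X_i,\varepsilon_i)$ by $(X_i+c,\varepsilon_i-c)$. This preserves the observed law, (C1) and (C2).

**Lemma 4.** *Let $\sigma$ be a finite complex measure on $\mathbb R$ with $\int e^{\gamma x}|\sigma|(dx)<\infty$ for some $\gamma\neq0$. This holds, for example, if $\sigma$ is carried by a half-line. If $\hat\sigma$ vanishes on a nonempty open interval, then $\sigma=0$.*

*Proof.* The function $\hat\sigma$ is analytic in a strip bordering the real axis and continuous up to that axis. Apply Schwarz reflection across the interval, and then the identity theorem. ∎

**Lemma 5.** *The law of an ML vector determines its reduced representation, up to relabelling the factors and the changes $(a_{\cdot k},Z_k)\mapsto(a_{\cdot k}-t_k,Z_k+t_k)$.*

*Proof.* Let $F$ be the distribution function of $X$. On $[-\infty,\infty)^d$, let $\Pi$ be the sum over $k$ of the images of the measures $d\log G_k$ under $z\mapsto a_{\cdot k}+z\mathbf 1$. Then $\Pi\{w:w\not\le x\}=-\log F(x)$ for $x\in\mathbb R^d$. Hence

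$$\Pi\{w:\ w\le x,\ w\not\le t\mathbf 1\}=\log F(x)-\log F(x\wedge t\mathbf 1).$$

This determines the finite restriction of $\Pi$ to $\{w\not\le t\mathbf 1\}$. Letting $t\to-\infty$ determines $\Pi$.

In a reduced representation, the lines $a_{\cdot k}+\mathbb R\mathbf 1$ are disjoint, and they are exactly the lines of this form that have positive mass. Once a base point on the $k$th line is chosen, the restriction of $\Pi$ to that line determines $G_k$. ∎

### Pairs

Let $(X_1,X_2)$ be an ML pair with at least one shared factor. We use the following notation.

* $\delta_1<\dots<\delta_n$ are the values of $a_{1k}-a_{2k}$ over shared factors. Put $\delta_0=-\infty$ and $\delta_{n+1}=\infty$.
* $H_l$ is the distribution function of $\max\{a_{1k}+Z_k: a_{1k}-a_{2k}=\delta_l\}$.
* $A_n$ and $B$ are the distribution functions of the maxima of the unshared terms in $X_1$ and $X_2$, respectively. They equal 1 if there are no such terms.
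* $A_j=A_n\prod_{l>j}H_l$ for $0\le j\le n$.

The joint distribution function is $F(x,y)=A_n(x)B(y)\prod_lH_l(\min(x,y+\delta_l))$. Equivalently,

$$F(x,y)=A_j(x)\,B(y)\prod_{l\le j}H_l(y+\delta_l)\qquad\text{for }\delta_j\le x-y\le\delta_{j+1}. \tag{2}$$

The margins are $F_1=A_0$ and $F_2(y)=B(y)\prod_lH_l(y+\delta_l)$. For $x-y\le\delta_1$ we have $F(x,y)=F_1(x)B(y)>F_1(x)F_2(y)$. So two coordinates of an ML vector are dependent exactly when they are adjacent in the dependence graph.

The atoms of $X_1-X_2$ are exactly $\delta_1,\dots,\delta_n$. Indeed, each shared factor attains both maxima with positive probability, while $Z_k-Z_l$ is atom-free for $k\neq l$.

**In Sections 3–6, both models satisfy (C1) and have the same observed law.** Under (C1) we may cancel the $\psi_i$ from identities between continuous functions. In particular, $X_i,X_j$ are independent if and only if $Y_i,Y_j$ are. Thus the two dependence graphs coincide.

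## 3. Reduction to operators with finite support

Call vertex $i$ *tame* if there are nonzero Schwartz distributions $P,P'$ with finite supports such that

$$\psi_i\hat P'=\psi_i'\hat P. \tag{3}$$

Translations preserve tameness.

A family $(K_y)$ of distribution functions is *banded* if, for some $n\geq1$ and $-\infty=\delta_0<\delta_1<\dots<\delta_{n+1}=\infty$,

$$K_y(x)=A_j(x)v_j(y)\qquad\text{for }\delta_j<x-y<\delta_{j+1},\quad 0\le j\le n.$$

Here we require that the $A_j$ are positive and continuous, that each $A_{j-1}/A_j$ is strictly increasing, and that $v_n(y)\ne0$. No regularity of the $v_j$ is assumed.

**Lemma 6.** *Let $(K_y)$ and $(K'_y)$ be banded. If $\nu_i*K_y=\nu_i'*K_y'$ for all $y$ in a dense set $D$, then $i$ is tame.*

*Proof.* Put $N=n+n'+3$. Let $\eta\in(0,1)$ be smaller than all gaps between the $\delta_j$ and all gaps between the $\delta_j'$. Choose distinct $y_1,\dots,y_N\in D\cap(0,\eta)$. There is a nonzero real vector $(c_l)$ satisfying the $N-1$ equations

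$$\sum_lc_lv_j(y_l)=0\quad(0\le j\le n),\qquad \sum_lc_lv_j'(y_l)=0\quad(0\le j\le n').$$

Set $f=\sum_lc_lK_{y_l}$ and $f'=\sum_lc_lK'_{y_l}$. The bounded function $f$ vanishes outside the intervals $I_j=[\delta_j,\delta_j+\eta]$, $1\le j\le n$, and similarly for $f'$. Since $\nu_i*f=\nu_i'*f'$,

$$\psi_i\hat f=\psi_i'\hat f'. \tag{4}$$

The points $\delta_j+y_l$ cut $I_j$ into $N+1$ pieces. On each piece, $f$ is a linear combination of $A_{j-1}$ and $A_j$, so it changes sign at most once there. At $\delta_n+y_l$, the coefficient of $A_n$ jumps by $c_lv_n(y_l)$. Hence $f$ is not almost everywhere zero.

Put $L=2N+1$ and

$$\|f\|_*=\max_{j,\ 0\le m\le L}\Big|\int_{I_j}x^mf(x)\,dx\Big|.$$

By the bound on sign changes, for each $j$ there is a monic polynomial $\omega$ of degree at most $L$, with distinct roots in $I_j$, such that $\omega f$ has constant sign almost everywhere on $I_j$. Therefore

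$$\int_{I_j}|\omega f|=\Big|\int_{I_j}\omega f\Big|\le C\|f\|_*.$$

Here and below, $C$ does not depend on $\eta$.

Let $\chi$ be a smooth real function, and let $\pi$ be its interpolation polynomial at the roots of $\omega$ (take $\pi=0$ if $\omega=1$). By Newton's formula, the coefficients of $\pi$ are bounded by $C\|\chi\|_{C^L}$, and $|\chi-\pi|\le\|\chi\|_{C^L}|\omega|$ on $I_j$. The norm is taken on a fixed large compact interval. Consequently,

$$\Big|\int\chi f\Big|\le C\|\chi\|_{C^L}\|f\|_*. \tag{5}$$

In particular, $\|f\|_*>0$. The same statements hold for $f'$.

Rescale $(c_l)$ so that $\max(\|f\|_*,\|f'\|_*)=1$, and let $\eta\to0$. By (5) and weak-* compactness, $f\to S$ and $f'\to S'$ as Schwartz distributions along a subsequence. The limits are supported in $\{\delta_j\}$ and $\{\delta_j'\}$, respectively. They are not both zero, because for small $\eta$ the finitely many moments in the normalization are integrals against fixed test functions.

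By (4), $\psi_i\hat S=\psi_i'\hat S'$, so neither limit is zero. Take $P'=S$ and $P=S'$. ∎

## 4. Conditioning on an unobservable tie

**Proposition 7.** *Let $1-2-3$ be a path in the dependence graph. Then vertex 1 is tame.*

*If 1 and 3 are not adjacent, there is moreover a variable $N$ such that $(X_1,N)$ and $(X_1',N)$ are ML pairs, each with a shared factor and independent of the errors, and $(Y_1,N)\overset d=(Y_1',N)$.*

*Proof.* Translate $X_3$ and $X_3'$ so that the largest atoms of $X_2-X_3$ and $X_2'-X_3'$ are both 0. Put

$$\Omega=\{X_2=X_3\},\qquad g(r,u)=\mathbb E\big[e^{\mathrm irY_1+\mathrm iuX_2}\mid\Omega\big],$$

and define $\Omega',g'$ in the same way.

*Step 1: the conditional law on $\Omega$.* The variable $M=\max(X_2,X_3)$ has coefficients $\bar a_k=\max(a_{2k},a_{3k})$. Thus $(X_1,M)$ is an ML pair with a shared factor. Let $F_{1M}$ be its distribution function, and use the notation of (2) for this pair.

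Let $T=\{k:a_{2k}=a_{3k}>-\infty\}$. Up to a null set, $\Omega$ is the event that a factor in $T$ attains the maximum $M$. Put $\Lambda_k(y)=\log G_k(y-\bar a_k)$. Conditioning on the attaining factor gives

$$\mathbb P(X_1\le x,\ X_2\in dy,\ \Omega)=F_{1M}(x,y)\sum_{k\in T}\mathbf 1\{x-y\ge a_{1k}-\bar a_k\}\,d\Lambda_k(y).$$

So the law $m$ of $X_2$ given $\Omega$ is proportional to $F_M\sum_{k\in T}d\Lambda_k$, and it has full support. The conditional distribution function of $X_1$ given $\Omega$ and $X_2=y$ is

$$K_y(x)=\frac{F_{1M}(x,y)}{F_M(y)}\sum_{k\in T}w_k(y)\,\mathbf 1\{x-y\ge a_{1k}-\bar a_k\}. \tag{6}$$

Here the weights $w_k=d\Lambda_k/\sum_{l\in T}d\Lambda_l$ are nonnegative and sum to 1.

Each threshold $a_{1k}-\bar a_k$ is either $-\infty$ or one of the $\delta_j$. By (2), the family $(K_y)$ is banded. Also by (2),

$$K_y(x)=A_n(x)\ \text{ if }x-y>\delta_n,\qquad K_y(x)<A_n(x)\ \text{ if }x-y<\delta_1. \tag{7}$$

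*Step 2: the set $U=\{u: g(\cdot,u)\not\equiv0,\ g'(\cdot,u)\not\equiv0\}$ is open and dense.* Openness is clear. Suppose $g(\cdot,u)\equiv0$. Cancelling $\psi_1$ shows that the complex measure $\mathbb E[e^{\mathrm iuX_2}\mathbf 1\{X_1\in\cdot\}\mid\Omega]$ is zero. Evaluating it on $\mathbb R$ and on $(-\infty,0]$ gives

$$\int e^{\mathrm iuy}\big(A_n(0)-K_y(0)\big)\,m(dy)=0 .$$

By (7), the measure $(A_n(0)-K_y(0))\,m(dy)$ is nonzero and carried by a half-line. By Lemma 4, the closed set of such $u$ has empty interior. The same applies to $g'$.

*Step 3: eliminating the errors at 2 and 3.* Let $\Phi$ be the characteristic function of $(Y_1,X_2,X_3)$. Equality of the observed laws says that

$$\Phi(r,s,t)\psi_2(s)\psi_3(t)=\Phi'(r,s,t)\psi_2'(s)\psi_3'(t).$$

Multiplying four instances of this identity and cancelling the common factors gives

$$\begin{aligned}&\Phi(r_1,s_1,t_1)\,\Phi(r_2,s_2,t_2)\,\Phi'(r_3,s_1,t_2)\,\Phi'(r_4,s_2,t_1)\\ &\qquad=\Phi'(r_1,s_1,t_1)\,\Phi'(r_2,s_2,t_2)\,\Phi(r_3,s_1,t_2)\,\Phi(r_4,s_2,t_1).\end{aligned} \tag{8}$$

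Replace each $s_j$ by $s_j+\lambda$ and each $t_j$ by $t_j-\lambda$. The function $\lambda\mapsto\Phi(r,s+\lambda,t-\lambda)$ is the Fourier transform of a complex measure dominated by the law of $X_2-X_3$. This measure has no atoms in $(0,\infty)$, and its mass at 0 is $\mathbb P(\Omega)g(r,s+t)$.

For a convolution of measures with no atoms in $(0,\infty)$, the mass at 0 is the product of the masses at 0. Comparing these masses on the two sides of (8), we obtain

$$\begin{aligned}&g(r_1,u_1)\,g(r_2,u_2)\,g'(r_3,u_3)\,g'(r_4,u_4)\\ &\qquad=g'(r_1,u_1)\,g'(r_2,u_2)\,g(r_3,u_3)\,g(r_4,u_4)\end{aligned} \tag{9}$$

whenever $u_1+u_2=u_3+u_4$.

Take $u_1=u_3=u\in U$ and $r_2=r_4=u_2=u_4=0$. Then (9) shows that $g'(\cdot,u)=\rho(u)g(\cdot,u)$, where $\rho$ is continuous and nonzero on $U$, and $\rho(0)=1$. A second application of (9) gives

$$\rho(u+v)=\rho(u)\rho(v)\qquad\text{whenever }u,v,u+v\in U.$$

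Since $\rho(-u)=\overline{\rho(u)}$, we have $\rho(u)=e^{\mathrm i\theta u}$ on some interval $(-\eta,\eta)\subset U$, with $\theta$ real. The function $\rho(u)e^{-\mathrm i\theta u}$ therefore takes equal values at any two points of $U$ less than $\eta$ apart. As $U$ is dense, it equals 1 on $U$. By continuity, $g'(r,u)=e^{\mathrm i\theta u}g(r,u)$ everywhere.

*Step 4: conclusion.* Translate both $X_2'$ and $X_3'$ by $-\theta$, so that $g'=g$. Then $m'=m$, and $\nu_1*K_y=\nu_1'*K_y'$ for $m$-almost every $y$. These $y$ form a dense set, so vertex 1 is tame by Lemma 6.

If 1 and 3 are not adjacent, no factor in $T$ loads on 1, and likewise in the second model. Then (6) reads $K_y(x)=\mathbb P(X_1\le x\mid M\le y)$. By continuity in $y$,

$$\mathbb P(Y_1\le x,M\le y)\,\mathbb P(M'\le y)=\mathbb P(Y_1'\le x,M'\le y)\,\mathbb P(M\le y)$$

for all $x,y$. Realize the two models independently and take $N=\max(M,M')$. ∎

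## 5. Two lemmas on kernels

A *basic kernel* is a function

$$R(x,y)=A(x)B(y)\big(H(x)-H(y)\big).$$

Here $H$ is a continuous, strictly increasing distribution function. The functions $A,B$ are positive, continuous and nondecreasing, with limit 1 at $+\infty$.

For any kernel, write $R_+=R\,\mathbf 1\{x>y\}$ and $R_-=R\,\mathbf 1\{x<y\}$. For an open interval $J$ and $\eta>0$, put

$$\Sigma(J,\eta)=\{(x,y)\in J^2:x-y<\eta\}.$$

Derivatives are taken in the sense of Schwartz distributions. We use the following uniqueness principle.

**(U)** *Let $p,q$ be nonzero polynomials. If a Schwartz distribution on $\Sigma(J,\eta)$ vanishes for $x<y$ and is annihilated by $p(\partial_x)q(\partial_y)$, then it is zero.*

To see this, treat one linear factor at a time. If $(\partial_x-\kappa)T=0$, then $e^{-\kappa x}T$ is independent of $x$, and each horizontal section of $\Sigma(J,\eta)$ is an interval meeting $\{x<y\}$. The same argument works for vertical sections.

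**Lemma 8 (local to global).** *Let $R,R'$ be basic kernels and let $p,q,p',q'$ be nonzero polynomials. Suppose that*

$$p(\partial_x)q(\partial_y)R_+=p'(\partial_x)q'(\partial_y)R_+'\quad\text{on }\Sigma(J,\eta).$$

*Divide $p,p'$ by their monic greatest common divisor to get $\bar p,\bar p'$, and define $\bar q,\bar q'$ likewise. Then, for both signs,*

$$\bar p(\partial_x)\bar q(\partial_y)R_\pm=\bar p'(\partial_x)\bar q'(\partial_y)R'_\pm\quad\text{on }J^2. \tag{10}$$

*Proof.* After applying $\partial_x\partial_y$, we may assume that all four polynomials are nonconstant.

Let $e_p$ be the impulse response of $p(\partial)$. It is the solution of $p(\partial)e_p=0$ for which $e_p\mathbf 1_{(0,\infty)}$, and hence also $-e_p\mathbf 1_{(-\infty,0)}$, is a fundamental solution. Using oriented integrals, define on $\mathbb R^2$

$$W(x,y)=-\int_y^x\!\int_y^s e_{p'}(x-s)\,e_{q'}(y-t)\,R(s,t)\,dt\,ds .$$

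Variation of constants gives $p'(\partial_x)q'(\partial_y)W=R$. Moreover, $W_+$ is the convolution of $R_+$ with the fundamental solution $(e_{p'}\mathbf 1_{(0,\infty)})\otimes(-e_{q'}\mathbf 1_{(-\infty,0)})$. Hence $p'(\partial_x)q'(\partial_y)W_+=R_+$.

Define $W'$ in the same way from $p,q,R'$. By hypothesis, $(pp')(\partial_x)(qq')(\partial_y)$ annihilates $W_+-W_+'$ on $\Sigma(J,\eta)$. By (U),

$$W=W'\quad\text{on }\{(x,y)\in J^2:0<x-y<\eta\}. \tag{11}$$

We next write $W$ as a finite sum of products. The translates of an impulse response span the solution space, so

$$e_{p'}(x-s)=\sum_aE_a(x)E_a^\#(s),\qquad e_{q'}(y-t)=\sum_bD_b(y)D_b^\#(t),$$

where each of the four families consists of linearly independent exponential polynomials. Let

$$\mathcal Ih(x)=\int_0^xe_{p'}(x-s)h(s)\,ds,\qquad \mathcal Jh(y)=\int_0^ye_{q'}(y-t)h(t)\,dt .$$

These are right inverses of $p'(\partial)$ and $q'(\partial)$. Splitting the integrals defining $W$ at 0 gives

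$$\begin{aligned}W={}&\mathcal I(AH)\otimes\mathcal JB-\mathcal IA\otimes\mathcal J(BH)\\&-\sum_b\mathcal I\Big[\int_0^{\,\cdot}R(\cdot,t)D_b^\#(t)\,dt\Big]\otimes D_b-\sum_aE_a\otimes\mathcal J\Big[\int_0^{\,\cdot}R(s,\cdot)E_a^\#(s)\,ds\Big].\end{aligned}$$

We claim that the functions of $x$ in this sum are linearly independent on every open interval $I$. Given a linear relation on $I$, apply $p'(\partial)$ and divide by $A$. After an integration by parts, the result is

$$c_1H(x)+c_2+\int_0^x\Big(\int_0^zB(t)h(t)\,dt\Big)dH(z)=0\qquad(x\in I),$$

where $h$ is the corresponding combination of the $D_b^\#$. Since $dH$ has full support, the continuous function $c_1+\int_0^zBh$ vanishes on $I$. Thus $h=0$ on $I$, and so $h\equiv0$. It follows that $c_1=0$, and then $c_2=0$. What remains is a relation among the $E_a$, which must be trivial. This proves the claim. The same argument applies to the functions of $y$, and to $W'$.

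We can therefore write $W=f(x)^{\mathsf T}g(y)$ and $W'=f'(x)^{\mathsf T}g'(y)$, where each of the four vectors has components that are linearly independent on every open interval.

On any open rectangle $I_1\times I_2$ inside the strip (11), there is then a unique invertible matrix $L$ with $f'=Lf$ on $I_1$ and $g=L^{\mathsf T}g'$ on $I_2$. Overlapping rectangles give the same $L$. The strip is connected and projects onto $J$ in both coordinates, so a single $L$ works throughout $J$.

Thus $W=W'$, and hence $W_+=W_+'$, on $J^2$. Apply $(\bar pp')(\partial_x)(\bar qq')(\partial_y)$, and use $\bar pp'=\bar p'p$ and $\bar qq'=\bar q'q$. This gives the required identity for $R$ and for $R_+$. Subtracting gives it for $R_-$. ∎

**Lemma 9.** *Suppose that $\bar p,\bar p'$ are coprime, that $\bar q,\bar q'$ are coprime, and that (10) holds for both $J=(C,\infty)$ and $J=(-\infty,-C)$. Then all four polynomials are constant.*

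*Proof.* We first record a fact about exponential polynomials. Let $k\not\equiv0$ solve $\bar q(\partial)k=0$. If $k(y)=o(e^{cy})$ as $y\to+\infty$, then $\bar q$ has a root with real part less than $c$. Indeed, the span of the translates of $k$ is finite-dimensional and invariant under $\partial$. It therefore contains some $e^{\mu y}$ with $\bar q(\mu)=0$, and this function is also $o(e^{cy})$. Likewise, if $k(y)=o(e^{cy})$ as $y\to-\infty$, there is a root with real part greater than $c$.

Let $\bar p'(\kappa)=0$, so that $\bar p(\kappa)\ne0$. Put $\alpha=\operatorname{Re}\kappa$. We show that $\bar q$ has a root $\mu$ with $|\operatorname{Re}\mu|>|\alpha|$.

*Case $\alpha\ge0$.* Take $J=(C,\infty)$. The identity (10) for $R_+$ holds on all of $\mathbb R\times J$, because both sides vanish for $x<y$. For each $y$, the derivative $\partial_xR_+(\cdot,y)$ is a finite measure on $[y,\infty)$. Its Laplace transform at $\kappa$ is

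$$k(y)=B(y)\int_y^\infty\Big[A(z)e^{-\kappa z}+\int_z^\infty e^{-\kappa x}\,dA(x)\Big]dH(z).$$

Differentiate (10) in $x$, test it against a function of $y$ with compact support in $J$, and take Laplace transforms in $x$. The transformed identity holds in the open right half-plane, and by continuity on its boundary. At $\kappa$ it gives $\bar p(\kappa)\bar q(\partial)k=0$ on $J$.

The bracket is continuous in $z$, and its modulus lies between $(2A(z)-1)e^{-\alpha z}$ and $e^{-\alpha z}$. The lower bound shows that $k\not\equiv0$ on $J$. The upper bound gives

$$|k(y)|\le(1-H(y))e^{-\alpha y}=o(e^{-\alpha y})\qquad(y\to+\infty).$$

So $\bar q$ has a root with real part less than $-\alpha$.

*Case $\alpha<0$.* Take $J=(-\infty,-C)$. The identity (10) for $R_-$ holds on $\mathbb R\times J$. Integrating it against $e^{-\kappa x}$ gives $\bar q(\partial)k=0$ on $J$, where now

$$k(y)=\int e^{-\kappa x}R_-(x,y)\,dx=-B(y)\int_{-\infty}^y\Big[\int_{-\infty}^ze^{-\kappa x}A(x)\,dx\Big]dH(z).$$

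The bracket has nowhere vanishing derivative, so $k\not\equiv0$ on $J$. Also,

$$|k(y)|\le H(y)e^{-\alpha y}/|\alpha|=o(e^{-\alpha y})\qquad(y\to-\infty).$$

So $\bar q$ has a root with real part greater than $-\alpha=|\alpha|$.

The hypotheses are symmetric under exchanging the two models. They are also symmetric under exchanging $x$ and $y$, since $-R(y,x)$ is again a basic kernel. Thus every root of $\bar p\bar p'\bar q\bar q'$ yields another root whose real part has strictly larger absolute value. There are only finitely many roots, so there are none. ∎

## 6. Rigidity of tame pairs

**Proposition 10.** *Let $(X_1,X_2)$ and $(X_1',X_2')$ be ML pairs, each with a shared factor. Suppose that their errors satisfy (C1), that their observed laws agree, and that both vertices are tame. Then $\nu_i'$ is a translate of $\nu_i$ for $i=1,2$.*

*Proof.* By symmetry, it suffices to treat $i=1$. Let $(P,P')$ and $(Q,Q')$ satisfy (3) at vertices 1 and 2.

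Translating $X_1,X_1',X_2,X_2'$ translates $P,P',Q,Q'$, respectively. We may therefore assume that

$$\min\operatorname{supp}P=\min\operatorname{supp}P'=\max\operatorname{supp}Q=\max\operatorname{supp}Q'=0 .$$

Use the notation of (2). Exchange the models if necessary, and then translate $X_2$ and $X_2'$ by the same amount, so that $0=\delta_1\le\delta_1'$. This common translation requires no change in $Q,Q'$. Put

$$V(x,y)=F_1(x)B(y)-F(x,y),\qquad \Delta=Q*B-Q'*B',$$

and define $V'$ like $V$. By (2), $V$ vanishes for $x-y\le0$. For $x-y<\delta_2$ it equals $R_+$, where

$$R(x,y)=A_1(x)B(y)\big(H_1(x)-H_1(y)\big)$$

is a basic kernel with $A_1H_1=F_1$.

*Step 1: the convolution identity.* Call a pair $(S,S')$ of compactly supported Schwartz distributions *admissible* if $\psi_1\hat S'=\psi_1'\hat S$. The pair $(P,P')$ is admissible. For any admissible pair, cancellation in the observed characteristic functions gives

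$$\hat S(s)\hat Q(t)\varphi(s,t)=\hat S'(s)\hat Q'(t)\varphi'(s,t),\qquad \hat S\varphi_1=\hat S'\varphi_1'. \tag{12}$$

Passing from laws to distribution functions, we get $(S\otimes Q)*F=(S'\otimes Q')*F'$ and $S*F_1=S'*F_1'$. Therefore

$$(S\otimes Q)*V-(S'\otimes Q')*V'=(S*F_1)\otimes\Delta. \tag{13}$$

The left side vanishes when $x-y$ is sufficiently negative. The support of a tensor product is the product of the supports. Also $P*F_1\ne0$, since $\hat P\varphi_1\not\equiv0$. We conclude:

(∗) If $\Delta\ne0$, then $\Delta$ vanishes near $+\infty$, and $S*F_1=S'*F_1'$ vanishes near $-\infty$ for every admissible pair.

Take $(S,S')=(P,P')$. Whether or not $\Delta=0$, the right side of (13) then vanishes on $J^2$ for $J=(C,\infty)$ and for $J=(-\infty,-C)$, once $C$ is large.

*Step 2: the first band.* Convolution with $P$ is a finite sum of terms $f\mapsto p_r(\partial)f(\cdot-r)$ with $r\ge0$. Let $p\neq0$ be the polynomial belonging to $r=0$. Define $p',q,q'$ likewise. For $Q$ and $Q'$ the shifts are nonpositive.

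On $\{x-y<\eta\}$, with $\eta$ small, only the unshifted terms contribute to the left side of (13). Thus, for both half-lines $J$,

$$p(\partial_x)q(\partial_y)R_+=p'(\partial_x)q'(\partial_y)V'\quad\text{on }\Sigma(J,\eta). \tag{14}$$

If $\delta_1'>0$, the right side vanishes for small $\eta$, which contradicts (U). So $\delta_1'=0$, and we may replace $V'$ by $R_+'$ in (14).

Lemmas 8 and 9 now show that $\bar p,\bar p',\bar q,\bar q'$ are constant. Hence $R$ and $R'$ are proportional on $J^2$. Since

$$\lim_{y\to-\infty}\frac{R(x,y)}{R(x_0,y)}=\frac{F_1(x)}{F_1(x_0)}, \tag{15}$$

there is $c_0>0$ such that $F_1'=c_0F_1$ on $(-\infty,-C)$.

*Step 3: $\Delta=0$.* Suppose not. Let $\sigma$ be the restriction of the law of $X_1$ to $(-\infty,-C)$. By Step 2, the corresponding restriction for $X_1'$ is $c_0\sigma$.

Let $(S,S')$ be admissible. Differentiating in (∗) shows that $S*\sigma$ and $S'*\sigma$ vanish near $-\infty$. They clearly vanish near $+\infty$. So $(S*\sigma,S'*\sigma)$ is again admissible.

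By induction, $P*\sigma^{*j}$ has compact support for every $j$. The function $h=\widehat{P*\sigma}/\hat P$ is a meromorphic extension of $\hat\sigma$, and $\hat Ph^j$ is entire for every $j$. Hence $h$ has no poles.

A finite positive measure whose characteristic function extends to an entire function has all exponential moments, and they are given by that extension [10, Section 7.1]. Therefore

$$\int e^{-\tau x}\sigma(dx)=\frac{\widehat{P*\sigma}(\mathrm i\tau)}{\hat P(\mathrm i\tau)}$$

for large real $\tau$. As $\tau\to+\infty$, the numerator grows at most exponentially. The denominator equals $p(\tau)+o(1)$, so it is bounded away from zero. It follows that the support of $\sigma$ is bounded below. This contradicts $F_1>0$ on $\mathbb R$.

*Step 4: conclusion.* Since $\Delta=0$, equation (14) holds with $J=\mathbb R$. By Lemma 8, and because the reduced polynomials are constant, $R$ and $R'$ are proportional on $\mathbb R^2$. By (15), the distribution functions $F_1$ and $F_1'$ are proportional, hence equal.

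Now (12) gives $\hat P=\hat P'$ near 0, and so everywhere by analyticity. Finally, (3) gives $\psi_1=\psi_1'$ in the translated models. ∎

## 7. Proofs of Theorem 1 and Corollary 2

**Proof of Theorem 1 under (C1).** The dependence graphs coincide by Section 2. Call a vertex $i$ *resolved* if $\nu_i'$ is a translate of $\nu_i$. A resolved vertex is tame.

*Every component contains a resolved vertex.* For components with at most two vertices, this is an assumption. A larger component is either complete or contains a path $1-2-3$ in which 1 and 3 are not adjacent.

If the component is complete, take three of its vertices and apply Proposition 7 to the paths $1-2-3$ and $2-1-3$. Vertices 1 and 2 are tame, so they are resolved by Proposition 10.

Otherwise, Proposition 7 shows that 1 is tame and supplies the pairs $(X_1,N)$ and $(X_1',N)$. Give them the errors $(\varepsilon_1,0)$ and $(\varepsilon_1',0)$. Their observed laws agree, and the second coordinate is trivially tame. By Proposition 10, vertex 1 is resolved.

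*Every neighbour $j$ of a resolved vertex $i$ is resolved.* Translate so that $\psi_i=\psi_i'$. Cancelling this factor gives $(X_i,Y_j)\overset d=(X_i',Y_j')$. By (2), the family

$$K_y(x)=\mathbb P(X_j\le x\mid X_i\le y)$$

and its primed counterpart are banded. They satisfy $\nu_j*K_y=\nu_j'*K_y'$ for all $y$. So $j$ is tame by Lemma 6, and resolved by Proposition 10.

Thus all vertices are resolved, which means that $\varepsilon'\overset d=\varepsilon-c$ for some $c\in\mathbb R^d$. Cancelling $\prod_i\psi_i$ gives $X'\overset d=X+c$. Lemma 5 gives the statement about reduced representations. ∎

**Proof of Theorem 1 under (C2).** Near the origin, all characteristic functions are nonzero. The joint and marginal identities for $Y$ therefore give, near the origin,

$$\varphi(s)\prod_i\varphi_i'(s_i)=\varphi'(s)\prod_i\varphi_i(s_i). \tag{16}$$

By (C2), both sides are characteristic functions of vectors whose coordinates have a finite exponential moment of some positive order. Applying Lemma 4 in one variable at a time extends (16) to $\mathbb R^d$.

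Equation (16) says that $X$ and $X'$ have the same observed law under new errors, whose characteristic functions are $\varphi_i'$ and $\varphi_i$, respectively. By Lemma 4, these errors satisfy (C1). If $\psi_i=\psi_i'$, then $\varphi_i=\varphi_i'$ near 0 and hence everywhere. So the assumption on components carries over to the new errors.

The case already proved gives equality of the graphs, the relation $X'\overset d=X+c$, and the statement about representations. Finally, $\varphi_i\psi_i=\varphi_i'\psi_i'$, and $\varphi_i$ is nonzero on a dense set. Therefore $\varepsilon_i'\overset d=\varepsilon_i-c_i$. ∎

**Proof of Corollary 2.** Apply Theorem 1 to $X=\log\xi_O$. Any competing model satisfies $\xi_O'\overset d=(\lambda_i\xi_i)_{i\in O}$ and $\varepsilon_i'\overset d=\varepsilon_i-\log\lambda_i$ for some $\lambda_i>0$. By (1), $b'_{ij}=b_{ij}\lambda_j/\lambda_i$ for $i,j\in O$. Since $b_{ij}>0$ exactly when $i$ is an ancestor of $j$, part (a) follows.

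For (b), the vector $(\lambda_i\xi_i)$ follows a recursive model on the same DAG, with weights $c_{ki}\lambda_i/\lambda_k$ and innovations $\lambda_i\zeta_i$. Rescaling therefore does not change the class of generating DAGs. Now apply [1, Theorem 3.1], stated in Section 1.1, to this vector and to $\xi'$. ∎

## 8. Proof of Theorem 3

**(a)** Work on the original scale. Take four independent variables:

* $\zeta_1$, with density proportional to $x^{-2/3}(1+x)^{-2/3}$ on $(0,\infty)$;
* $\zeta_2$, with distribution function $(z/(1+z))^{1/3}$ on $(0,\infty)$;
* $\beta\sim\mathrm{Beta}(2/3,1/3)$;
* $U_2\sim\mathrm{Beta}(1/3,1/3)$.

Let $\xi_1=\zeta_1$ and $\xi_2=\xi_1\vee\zeta_2$. This is a recursive model on $1\to2$. Observe

$$(\xi_1,\ \xi_2U_2/\beta).$$

Both innovations have finite moments of order $1/4$, so (C2) holds. The characteristic function of $\log(U_2/\beta)$ is a ratio of products of gamma functions and has no real zeros, so (C1) holds.

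Put $W=\xi_2/\beta$. For fixed $z$, the variable $z/\beta$ has density $c\,z^{2/3}(w-z)^{-2/3}/w$ on $w>z$, where $c$ is a constant. The conditional density of $W$ given $\xi_1=x$ is therefore, for $w>x$,

$$\frac cw\left[x(1+x)^{-1/3}(w-x)^{-2/3}+\frac13\int_x^w(w-z)^{-2/3}(1+z)^{-4/3}\,dz\right].$$

Differentiating $((w-z)/(1+z))^{1/3}$ in $z$ shows that the second term in the bracket equals $(w-x)^{1/3}(1+x)^{-1/3}/(1+w)$. The conditional density simplifies to

$$c\,\frac{(1+x)^{2/3}(w-x)^{-2/3}}{1+w}.$$

Hence the joint density of $(\xi_1,W)$ is proportional to $x^{-2/3}(w-x)^{-2/3}/(1+w)$ on $0<x<w$. It follows that $U_1=\xi_1/W$ is $\mathrm{Beta}(1/3,1/3)$ and independent of $W$.

The observed vector is $(WU_1,WU_2)$, where $W,U_1,U_2$ are independent and $U_1\overset d=U_2$. It is therefore exchangeable. Swapping the two labels gives a model on $2\to1$ with the same observed law.

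**(b)** Let $X=(Z,Z,Z)$ and $X'=(Z',Z',Z')$, where $Z$ is standard Cauchy. Define $\chi(t)=e^{-|t|}$ for $|t|\le1$, and $\chi(t)=e^{-1}(2-|t|)_+$ otherwise. By Pólya's criterion, $\chi$ is a characteristic function.

Let $Z'$ have characteristic function $\frac12(e^{-|t|}+\chi(t))$. Then $Z'$ has a positive density, and its law is not a translate of that of $Z$. Give all errors in both models the characteristic function $(1-3|t|)_+$.

Both observed characteristic functions vanish unless all $|s_i|\le1/3$. In that case $|s_1+s_2+s_3|\le1$, so they agree. Thus the observed laws are equal, although the dependence graph is a triangle and the law of $X'$ is not a translate of that of $X$. ∎
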